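\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\field}{\mathbf{k}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Span}{\operatorname{span}}

\title{An axiomatization of exterior algebraic shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Exterior algebraic shifting is characterized by axioms that mention only simplicial complexes and numbers of faces. This answers a question of Kalai. The axioms describe the behavior of shifting under inclusions, cones, unions, joins and compressions. They involve no linear algebra, and the ground field is recovered from them. It is also proved that exterior shifting has a universal property: it is the lexicographically least operation that has several of its known combinatorial properties.
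\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is Kalai's question of whether algebraic shifting admits an axiomatic description \cite[Problem 16]{K02}.

A simplicial complex with vertices in $\N=\{1,2,\ldots\}$ is {\em shifted} if replacing a vertex of a face by a smaller vertex outside that face always produces a face. Algebraic shifting \cite{BK,K02} replaces an arbitrary complex by a shifted one with the same face numbers and Betti numbers. Its input and output are combinatorial, but its definition uses ranks of generic matrices over a field. We study the exterior version. It depends only on the prime field $\field$, and we denote it by $\Delta_\field$.

Babson, Novik, and Thomas \cite[Thm.~1.1]{BNT} took a first step toward Kalai's question. They proved that an operation fixes all shifted complexes provided that it preserves $f$-vectors, cones and inclusions and does not decrease the sum of the Betti numbers. These conditions do not determine the operation on other complexes: both exterior and symmetric shifting satisfy them. We give a list of conditions that determines it completely.

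By a {\em shifting operation} we mean a map $\Delta$ that assigns a shifted complex $\Delta(\Gamma)$ to every finite simplicial complex $\Gamma$, and takes equal values on isomorphic complexes. For $r,d\geq1$ put
$$z_{r,d}(\Gamma):=|\{S\in\Delta(\Gamma)\,:\,|S|=d,\ S\cap[r]=\emptyset\}|,\qquad [r]=\{1,\ldots,r\}.$$
Consider the following axioms. Each is required for all complexes and all values of the indices.
\begin{itemize}
\item[(A1)] $f(\Delta(\Gamma))=f(\Gamma)$.
\item[(A2)] The shifting of a cone over $\Gamma$ is obtained from $\Delta(\Gamma)$ by adding $1$ to all vertex labels and then taking the cone with apex $1$.
\item[(A3)] If $\Lambda\subseteq\Gamma$, then $\Delta(\Lambda)\subseteq\Delta(\Gamma)$.
\item[(A4)] (Mayer--Vietoris) $z_{r,d}(\Gamma\cup\Lambda)+z_{r,d}(\Gamma\cap\Lambda)\geq z_{r,d}(\Gamma)+z_{r,d}(\Lambda)$.
\item[(A5)] (K\"unneth) $z_{r,d+e}(\Gamma*\Lambda)=z_{r,d}(\Gamma)\,z_{r,e}(\Lambda)$ if $\dim\Gamma=d-1$, $\dim\Lambda=e-1$.
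\item[(A6)] (Compression) $z_{r,d}(\Gamma)\leq z_{r,d}(C_{uv}\Gamma)$.
\item[(A7)] (Binary joins) $z_{r,d}(\Gamma*\Lambda_m)=z_{r,d}(\Delta(\Gamma)*\Lambda_m)$ for $1\leq m\leq 2^r$.
\end{itemize}
(Here $*$ is the join of disjoint copies. The Erd\H{o}s--Ko--Rado {\em compression} $C_{uv}$ replaces $u$ by $v$ in every face that contains $u$ but not $v$, unless the resulting set is already a face. The {\em binary complex} $\Lambda_m$ is the complex whose faces are the supports of the binary expansions of $0,1,\ldots,m-1$.)

\begin{theorem}\label{main}
A shifting operation $\Delta$ satisfies {\rm(A1)--(A7)} if and only if $\Delta=\Delta_\field$ for a prime field $\field$. This field is determined by $\Delta$.
\end{theorem}

Axioms (A1)--(A3) are taken from \cite{BNT}, where the vertices are ordered in the opposite direction. Axioms (A4) and (A5) are properties of $\Delta_\field$ that come from Nevo's work \cite[Sect.~4 and Thm.~1.3]{Nevo}. Nevo also disproved Kalai's conjecture that the shifting of a join depends only on the shiftings of the factors. Murai's theorem \cite[Thm.~3.1]{Murai} shows that $\Delta_\field$ nevertheless satisfies the inequality
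\begin{itemize}
\item[(J)] $z_{r,d}(\Gamma*\Lambda)\leq z_{r,d}(\Delta(\Gamma)*\Lambda)$,
\end{itemize}
and it yields (A6) as well. Axiom (A7) singles out a case of equality in (J).

Our second theorem describes what the first five axioms already force. Write $z^\field_{r,d}$ for the numbers associated with $\Delta_\field$. For sets of the same size, $S<_\lex T$ means that the least element of their symmetric difference is in $S$. For shifted complexes, $\Sigma\preceq\Sigma'$ means that for every finite $T\subset\N$ the number of faces $S\geq_\lex T$ of $\Sigma$ is at most that of $\Sigma'$.

\begin{theorem}\label{universal}
Let $\Delta$ be a shifting operation satisfying {\rm(A1)--(A5)}.
\begin{enumerate}
\item There is a unique prime field $\field$ such that $\Delta$ preserves the Betti numbers over $\field$ of every complex.
\item For this field, $z_{r,d}(\Gamma)\geq z^\field_{r,d}(\Gamma)$ for all $r$, $d$ and $\Gamma$. All these inequalities are equalities if and only if {\rm(A6)} holds.
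\item If {\rm(J)} holds, then $\Delta_\field(\Gamma)\preceq\Delta(\Gamma)$ for every $\Gamma$.
\end{enumerate}
Thus $\Delta_\field$ is the least shifting operation that satisfies {\rm(A1)--(A5)} and {\rm(J)} and preserves Betti numbers over $\field$.
\end{theorem}

In particular, the homological hypothesis of \cite{BNT} becomes a consequence of the axioms. For graphs, $z^\field_{r,2}$ is the nullity function of Kalai's $r$-hyperconnectivity matroid \cite{K85}, so part (2) also characterizes these matroids.

The proof reconstructs the exterior algebra from the numbers $z_{r,d}$ in three stages. First, these numbers define matroids, and the K\"unneth formula makes the matroids representable over a division ring. Here we use a theorem of B\'erczi, Geh\'er, Imolay, Lov\'asz, Padr\'o, and Schwarcz \cite{BGILPS} on iterated tensor products. Second, the cone axiom forces commutativity and identifies the representation with an exterior power. The closest earlier work on this stage is that of Tyomkyn \cite{Ty1}, who studies tensor products of uniform matroids that are assumed to be representable over a field, and recognizes two-dimensional hyperconnectivity matrices by their $K_{3,3}$-circuits. Third, compressions force the coordinates to be algebraically independent. The argument uses complexes of all dimensions even when $\Gamma$ is a graph. By contrast, a single tensor product of uniform matroids can be nonrepresentable and strictly freer than the generic one \cite{Ty2}.

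In Section \ref{exterior} we review exterior shifting and check that it satisfies the axioms. Sections \ref{division} and \ref{commutative} carry out the first two stages. Section \ref{generic} contains the third stage and the proofs of both theorems. Section \ref{remarks} discusses individual axioms and some remaining questions.

\section{Exterior shifting, cycles, and binary complexes}\label{exterior}

In this section we collect the linear algebra that will be needed and prove the ``if'' part of Theorem \ref{main}.

A {\em $d$-family} is a finite collection of $d$-element subsets of $\N$. We write $\Gamma_d$ for the family of $d$-element faces of $\Gamma$, and $\overline C$ for the simplex on a set $C$. For families on disjoint vertex sets, $F*G=\{\sigma\cup\tau:\sigma\in F,\tau\in G\}$. A finite set of vertices is also regarded as a $1$-family. We abbreviate $\tau\cup\{v\}$ to $\tau v$.

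Let $E$ be the exterior algebra on $x_1,\ldots,x_n$ over a field $\F$ with prime field $\field$. For linear forms $g_i$ and $S=\{s_1<\cdots<s_d\}$, put $g_S=g_{s_1}\wedge\cdots\wedge g_{s_d}$. Define signs by $x_v\wedge x_\tau=\epsilon(\tau,v)x_{\tau v}$. If the vertices of $\Gamma$ lie in $[n]$, let $J_\Gamma=(x_S:S\notin\Gamma)$ and $E(\Gamma)=E/J_\Gamma$. Choose linear forms $f_1,\ldots,f_n$ whose coefficients are algebraically independent over $\field$, enlarging $\F$ if necessary. Then
\begin{equation}\label{definition}
\Delta_\field(\Gamma):=\{S\subseteq[n]\,:\,f_S\notin\Span\{f_T:T<_\lex S\}\mbox{ in }E(\Gamma)\}.
\end{equation}
This is a shifting operation, it does not depend on $n$, and it satisfies (A1) and (A3) \cite{BK,K02}. If $P$ is an initial lexicographic segment of $d$-sets, then (\ref{definition}) gives
\begin{equation}\label{segment}
|\Delta_\field(\Gamma)_d\setminus P|=\dim\big(E(\Gamma)_d/\Span\{f_S:S\in P\}\big).
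\end{equation}

\begin{definition}
An {\em $r$-configuration} over $\F$ is a sequence $a=(a_v)_{v\in\N}$ of vectors in $\F^r$, any $r$ of which are linearly independent. It is {\em generic} if all its coordinates are algebraically independent over $\field$. The space of {\em $a$-cycles} of a $d$-family $F$ is
$$Z^a(F):=\Big\{\varphi\in\F^F\,:\,\sum_{v\,:\,\tau v\in F}\epsilon(\tau,v)\varphi(\tau v)a_v=0\mbox{ for every $(d-1)$-set }\tau\Big\}.$$
\end{definition}

Put $\theta_i=\sum_v a_{v,i}x_v$. Then $Z^a(\Gamma_d)$ is the dual of $\big(E(\Gamma)/(\theta_1,\ldots,\theta_r)\big)_d$. Its dimension is not affected by a change of basis in $\F^r$, or by multiplying the vectors $a_v$ by nonzero scalars. Specialization cannot increase the rank of a matrix, so (\ref{segment}) implies
\begin{equation}\label{genericmin}
\dim Z^a(\Gamma_d)\geq z^\field_{r,d}(\Gamma),\quad\mbox{with equality if $a$ is generic.}
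\end{equation}

\begin{lemma}\label{linear}
Let $a$ be an $r$-configuration over $\F$.
\begin{enumerate}
\item $Z^a(F*G)=Z^a(F)\otimes Z^a(G)$, up to signs of the coordinates.
\item Let $C$ be a set of $r-1$ vertices outside $\Gamma$. Restriction to $\Gamma_d$, followed by a rescaling of the coordinates, maps $Z^a((\Gamma*\overline C)_d)$ isomorphically onto the space of ordinary (reduced) $(d-1)$-cycles of $\Gamma$ over $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
View a function on $F*G$ as a matrix with rows indexed by $F$ and columns indexed by $G$. Up to signs, the defining equations say that all rows and all columns are $a$-cycles. This gives (1).

For (2), choose a basis of $\F^r$ that starts with the vectors $a_c$, $c\in C$. The forms $\theta_1,\ldots,\theta_{r-1}$ then eliminate the variables $x_c$. The form $\theta_r=\sum\lambda_vx_v$ involves exactly the vertices outside $C$. Hence the inclusion of $E(\Gamma)$ in $E(\Gamma*\overline C)$ induces an isomorphism $E(\Gamma)/(\theta_r)\cong E(\Gamma*\overline C)/(\theta_1,\ldots,\theta_r)$. Dualize, and multiply the coordinate $\sigma$ by $\prod_{v\in\sigma}\lambda_v$.
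\end{proof}

The numbers $z_{r,d}$ see only the least vertex of each face. Joins with binary complexes give access to the other vertices. Fix $r$ and $1\leq m\leq2^r$, and put $\wt(S)=\sum_{i\in S\cap[r]}2^{r-i}$. Then
$$\Lambda_m\cong\{S\subseteq[r]:\wt(S)<m\}.$$
If $T\subseteq[r]$ has weight $m-1$, the minimal nonfaces of this complex are the sets $(T\cap[i-1])\cup\{i\}$ with $i\in[r]\setminus T$. So the binary complexes are the finite USLI complexes of \cite[Sect.~4]{BNT}. For a shifted complex $\Sigma$, let
$$\nu_{r,d,m}(\Sigma):=|\{S\in\Sigma_d:\wt(S)<m\}|.$$

\begin{lemma}\label{binary}
\begin{enumerate}
\item For every complex $\Gamma$, $z^\field_{r,d}(\Gamma*\Lambda_m)=\nu_{r,d,m}(\Delta_\field(\Gamma))$.
\item If $\Sigma$ is shifted, then $\dim Z^a((\Sigma*\Lambda_m)_d)=\nu_{r,d,m}(\Sigma)$ for every $r$-configuration $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use variables $x_1,\ldots,x_n$ for $\Gamma$, where $n\geq r$, and $y_1,\ldots,y_r$ for $\Lambda_m$. The vectors of $a$ that belong to $y_1,\ldots,y_r$ are independent. So $\Span\{\theta_1,\ldots,\theta_r\}$ has a basis $y_i-g_i$, $i\in[r]$, where the $g_i$ are linear forms in the $x$'s. Therefore
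$$E(\Gamma*\Lambda_m)/(\theta_1,\ldots,\theta_r)\cong E(\Gamma)/I,\qquad I=(g_S:S\subseteq[r],\ \wt(S)\geq m).$$
If $a$ is generic, then $g_1,\ldots,g_r$ extend to a generic basis $g_1,\ldots,g_n$. The space $I_d$ is spanned by the $g_S$ with $S\subseteq[n]$, $|S|=d$ and $\wt(S)\geq m$. These sets form an initial lexicographic segment, so (1) follows from (\ref{segment}) and (\ref{genericmin}).

Now let $a$ be arbitrary and $\Gamma=\Sigma$. Since any $r$ vectors of $a$ are independent, all minors of the coefficient matrix of $g_1,\ldots,g_r$ are nonzero. The ideal $I$ does not change if we rescale $g_i$, or add to it a multiple of $g_j$ with $j<i$. We may thus assume that $g_i\in x_i+\Span\{x_j:j>i\}$. The automorphism of $E$ that sends $x_i$ to $g_i$ for $i\leq r$ and fixes the other variables preserves $J_\Sigma$, because $\Sigma$ is shifted. Hence $E(\Sigma)/I\cong E(\Sigma)/(x_S:\wt(S)\geq m)$, which proves (2).
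\end{proof}

\begin{proposition}\label{easy}
The operation $\Delta_\field$ satisfies {\rm(A1)--(A7)} and {\rm(J)}.
\end{proposition}

\begin{proof}
Axioms (A1) and (A3) were recalled above. For (A2), subtract multiples of $f_1$ from $f_2,f_3,\ldots$ to remove the variable of the apex. This does not change the spans of initial segments. It leaves a generic basis in the variables of $\Gamma$, and the algebra of the cone is $f_1\wedge E(\Gamma)\oplus E(\Gamma)$. So (A2) follows from (\ref{definition}).

Axiom (A4) holds because $Z^a(F)\cap Z^a(G)=Z^a(F\cap G)$ and $Z^a(F)+Z^a(G)\subseteq Z^a(F\cup G)$. Axioms (A5) and (A7) follow from Lemmas \ref{linear}(1) and \ref{binary}.

For (A6) and (J) we use the degeneration argument of \cite{Murai}. For a graded ideal $I$, the generic value of $\dim(E/(I+(\theta_1,\ldots,\theta_r)))_d$ is invariant under changes of coordinates and is upper semicontinuous in $I_d$. The ideal $J_{C_{uv}\Gamma}$ is the limit, as $t\to\infty$, of the images of $J_\Gamma$ under $x_v\mapsto x_v+tx_u$. Likewise $J_{\Delta_\field(\Gamma)}$ is an initial ideal of $J_\Gamma$ in suitable coordinates. So $J_{\Delta_\field(\Gamma)*\Lambda}$ is a limit of images of $J_{\Gamma*\Lambda}$ under changes of the variables of $\Gamma$.
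\end{proof}

\section{From the K\"unneth formula to a division ring}\label{division}

From here to the end of Section \ref{generic}, $\Delta$ is a shifting operation satisfying (A1)--(A5). In this section we show that the numbers $z_{r,d}$ are dimensions of vector spaces over a division ring. For matroid terminology see \cite{Oxley}.

By (A1) and (A3), the $d$-element faces of $\Delta(\Gamma)$ do not change if $\Gamma$ is replaced by the subcomplex generated by $\Gamma_d$. So $z_{r,d}(\Gamma)$ depends only on $F=\Gamma_d$, and we denote it by $z_r(F)$.

\begin{lemma}\label{matroid}
\begin{enumerate}
\item The function $z_r$ is the nullity function of a matroid on the $d$-subsets of $\N$. This matroid is invariant under permutations of $\N$.
\item If $|U|\geq r$, then $z_r(\binom Ud)=\binom{|U|-r}{d}$. If $|U|=r+d$, then $\binom Ud$ is a circuit.
\item $z_r(F*G)=z_r(F)z_r(G)$.
\item If $|C|<r$, then $z_r((\Gamma*\overline C)_d)=z_{r-|C|}(\Gamma_d)$.
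\end{enumerate}
\end{lemma}

\begin{proof}
By (A1) and (A3), $z_r(\emptyset)=0$, and adding a member to $F$ raises $z_r(F)$ by $0$ or $1$. By (A4), $|F|-z_r(F)$ is submodular. This gives (1). A shifted complex with $n$ vertices has vertex set $[n]$, so (A1) gives the formula in (2). A family of nullity one contains a unique circuit, and this circuit is invariant under all automorphisms of the family. The rest of (2) follows. Part (3) is (A5), and part (4) follows from (A2).
\end{proof}

Let $M$ be a matroid on a finite set $X$. A {\em tensor product of $M$ with $U_{2,3}$} is a matroid $T$ on $X\times[3]$ such that
$$\rk_T(A\times I)=\min\{|I|,2\}\cdot\rk_M(A)\quad\mbox{for all }A\subseteq X,\ I\subseteq[3].$$
For a family $F$, let $M^*(F)$ be the dual of the matroid that $z_r$ defines on $F$. Its rank function is $A\mapsto z_r(F)-z_r(F\setminus A)$.

\begin{lemma}\label{tensor}
Let $L$ be a set of $r+2$ vertices not used by $F$, and identify $F*L$ with $F\times L$. For any three-element set $L'\subseteq L$, the restriction of $M^*(F*L)$ to $F\times L'$ is a tensor product of $M^*(F)$ with $U_{2,3}$.
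\end{lemma}

\begin{proof}
Let $\mu$ and $\rk$ be the rank functions of $M^*(F)$ and $M^*(F*L)$. Take $A\subseteq F$ and distinct $u,u'\in L$. The complement of each of the four sets below is a join, so Lemma \ref{matroid}(2,3) gives
\begin{align*}
\rk(A\times L)&=2\mu(A),&\rk(F\times\{u\})&=\mu(F),\\
\rk(F\times\{u,u'\})&=2\mu(F),&\rk\big((A\times L)\cup(F\times\{u\})\big)&=\mu(F)+\mu(A).
\end{align*}
By submodularity, $\rk(A\times\{u\})\leq\mu(A)$.

We claim that $(\sigma,u)$ and $(\sigma,u')$ span $\{\sigma\}\times L$ for every $\sigma\in F$. This is clear if $\mu(\{\sigma\})=0$. Otherwise $\{\sigma\}\times L$ has rank two, and by symmetry none of its elements is a loop. The ranks of $F\times\{u\}$ and $F\times\{u'\}$ add up to the rank of their union. So $(\sigma,u)$ and $(\sigma,u')$ are independent, and the claim follows.

Thus $\rk(A\times\{u,u'\})=\rk(A\times L)=2\mu(A)$. This forces $\rk(A\times\{u\})=\mu(A)$.
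\end{proof}

The next result is a form of \cite[Thm.~1.1]{BGILPS}. For completeness we include a proof, which follows the strategy of that paper.

\begin{proposition}\label{skew}
Let $\mathcal C$ be a class of finite matroids, each of which has a tensor product with $U_{2,3}$ that is a minor of a member of $\mathcal C$. Then every connected $M\in\mathcal C$ of rank at least four is representable over a division ring.
\end{proposition}

\begin{proof}
Let $T$ be a tensor product of a matroid $N$ on $X$ with $U_{2,3}$, and write $A_i=A\times\{i\}$. The definition implies two rules. Any two elements of $\{e\}\times[3]$ span the third, and $\rk_T(A_i\cup B_j)=\rk_N(A)+\rk_N(B)$ for $i\neq j$. These rules show that deleting or contracting $A\times[3]$ gives a tensor product of $N\backslash A$ or $N/A$, respectively, with $U_{2,3}$. So we may assume that $\mathcal C$ is closed under minors and isomorphisms.

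Let $N,T\in\mathcal C$ be as above and let $A,B\subseteq X$. Choose $B'\subseteq B$ such that
$$\rk_N(A)+\rk_N(B')=\rk_N(A\cup B')=\rk_N(A\cup B).$$
Consider $T'=T/(A_1\cup B'_2)$. The set $X_3\cup A_1\cup B'_2$ has the same closure in $T$ as $X_3\cup(A\cup B')_1$. Hence $X_3$ is a copy of $N$ in $T'$. The set $B_2\setminus B'_2$ has rank $\rk_N(A)+\rk_N(B)-\rk_N(A\cup B)$ in $T'$. It is spanned in $T'$ by $A_3$, because $A_3\cup A_1\cup B'_2$ spans $(A\cup B')_2$ in $T$. It is also spanned by $B_3$, because $B_3\cup A_1\cup B'_2$ spans $(A\cup B')_1$, hence $B_1$, and hence $B_2$.

Thus $N$ has an extension in $\mathcal C$, of the same rank, in which the closures of $A$ and $B$ form a modular pair. They remain a modular pair in all further extensions. Start with $M$ and repeat this construction countably many times, so that every pair of finite sets is eventually treated. The union is a matroid of the same finite rank in which all pairs of flats are modular. Its simplification is connected, since it is spanned by $M$. It is therefore an irreducible projective space of dimension at least three. By the Veblen--Young theorem \cite{VY}, such a space has coordinates in a division ring.
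\end{proof}

\begin{proposition}\label{cyclespace}
Let $X\subset\N$ be finite and sufficiently large in terms of $r$ and $d$. There are a division ring $D$ and a left $D$-space $Z$ of functions $\binom Xd\to D$ with the following property. For every $F\subseteq\binom Xd$, the subspace $Z(F)$ of functions in $Z$ supported in $F$ has dimension $z_r(F)$.
\end{proposition}

\begin{proof}
Two $d$-sets that differ in one element lie in a common circuit, by Lemma \ref{matroid}(2). So the matroid on $\binom Xd$ is connected, and so is its dual $M^*(\binom Xd)$, whose rank $\binom{|X|-r}d$ is at least four. By Lemma \ref{tensor}, Proposition \ref{skew} applies to the class of all matroids $M^*(F)$. Hence $M^*(\binom Xd)$ is represented by vectors $\ell_\sigma$ spanning a right vector space over a division ring $D$. Let $Z$ consist of the functions $\sigma\mapsto\lambda(\ell_\sigma)$, where $\lambda$ is a linear functional. Then $\dim Z(F)$ is the codimension of $\Span\{\ell_\sigma:\sigma\notin F\}$, which is $z_r(F)$.
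\end{proof}

\section{Cones and commutativity}\label{commutative}

The goal of this section is to identify the space $Z$ with a space of $a$-cycles over a commutative field.

\begin{theorem}\label{representation}
For every $r\geq1$ there is an $r$-configuration $a$ over a field such that $z_r(F)=\dim Z^a(F)$ for every $d$ and every $d$-family $F$.
\end{theorem}

Fix $r\geq1$ and $d\geq2$. Apply Proposition \ref{cyclespace} to $X=B\sqcup V$, where $|B|=r$ and $V$ is large, and fix $b_0\in B$. Every circuit is the support of an element of $Z$. Below, $\sigma$, $\tau$ and $\rho$ denote subsets of $V$ of sizes $d$, $d-1$ and $d-2$.

Let $\varphi_\sigma\in Z$ be the element with support $\binom{B\cup\sigma}d$ and $\varphi_\sigma(\sigma)=1$. These $\binom{|V|}d$ elements are independent, so they form a basis of $Z$. Put $h_b(\tau,v)=\epsilon(\tau,v)\varphi_{\tau v}(\tau b)\neq0$. Expanding $\varphi\in Z$ in this basis, we get
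\begin{equation}\label{link}
\varphi(\tau b)=\sum_{v\in V\setminus\tau}\epsilon(\tau,v)\varphi(\tau v)h_b(\tau,v)\qquad(b\in B).
\end{equation}
When $\rho$ and $\varphi$ are fixed, we write
$$c(u,v):=\epsilon(\rho,u)\epsilon(\rho u,v)\varphi(\rho uv)\qquad(u,v\in V\setminus\rho,\ u\neq v).$$
Then $c(u,v)=-c(v,u)$, and (\ref{link}) reads $\varphi(\rho ub)=\pm\sum_vc(u,v)h_b(\rho u,v)$.

We will test this equation on elements of $Z$ built from two small graphs. For a graph $G$ and a set $C$ of further vertices, let $G^C$ be the set of edges of $G*\overline C$.

\begin{lemma}\label{test}
Let $G=K_3$ and $|C|=r-1$, or let $G=K_{3,3}$ and $|C|=r-2$. Assume that $\rho$, $C$ and the vertex set of $G$ are disjoint subsets of $X$. Then there is $\varphi\in Z$ such that, for two-element sets $e$ disjoint from $\rho$,
$$\varphi(\rho\cup e)\neq0\ \mbox{ if $e$ is an edge of }G,\qquad\varphi(\rho\cup e)=0\ \mbox{ if }e\notin G^C.$$
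\end{lemma}

\begin{proof}
Choose disjoint $(r+1)$-sets $P_1,\ldots,P_{d-2}\subset V$ that avoid $C$ and the vertices of $G$, each containing one element of $\rho$. Put $H=G^C*P_1*\cdots*P_{d-2}$. Lemma \ref{matroid} gives $z_1(K_3)=z_2(K_{3,3})=1$, and then $z_r(H)=1$. By the same lemma, the nullity drops to zero if we remove all members of $H$ that contain an edge of $G$. The automorphisms of $H$ act transitively on these members, so all of them lie in the unique circuit of $H$. Take $\varphi$ to be a generator of $Z(H)$.
\end{proof}

\begin{lemma}\label{gauge}
After multiplying the coordinates of $Z$ on the right by nonzero scalars, there are functions $\gamma_b:\binom Vd\to D^\times$ $(b\in B)$, with $\gamma_{b_0}=1$, such that for all $\varphi\in Z$ and all $\tau$,
\begin{equation}\label{gaugeeq}
\varphi(\tau b)=0\quad\Longleftrightarrow\quad\sum_{v\in V\setminus\tau}\epsilon(\tau,v)\varphi(\tau v)\gamma_b(\tau v)=0.
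\end{equation}
For each $\tau$, every square submatrix of $(\gamma_b(\tau v))_{v\in V\setminus\tau,\,b\in B}$ is invertible.
\end{lemma}

\begin{proof}
Fix $b$. Call two $d$-sets $\tau v$ and $\tau v'$ {\em adjacent}, and put
$$g(\tau v,\tau v')=h_b(\tau,v)h_b(\tau,v')^{-1}.$$
We claim that the product of $g$ around any triangle of adjacent sets is $1$. This is clear for triangles $\tau v,\tau v',\tau v''$. The other triangles have the form $\rho uv,\rho vw,\rho wu$. Apply Lemma \ref{test} to the graph $K_3$ on $u,v,w$, with $C=B\setminus\{b\}$. Since $\varphi(\rho ub)=0$, equation (\ref{link}) gives $g(\rho uv,\rho uw)=c(u,v)^{-1}c(w,u)$. This relation and its two cyclic permutations prove the claim.

It follows that $g(\sigma,\sigma')=\gamma_b(\sigma)\gamma_b(\sigma')^{-1}$ for some function $\gamma_b$. This is a simple case of Maurer's homotopy theorem \cite{Maurer}, and it can be seen by induction on the sum of the elements of $\sigma$. Put $\gamma_b=1$ on the set of the $d$ least elements of $V$. Every other $\sigma$ has {\em lower neighbors} $(\sigma\setminus\{v\})\cup\{v'\}$, where $v'<v$. They form a connected graph: first change $v'$ to $\min(V\setminus\sigma)$, and then change $v$ to $\max\sigma$. By the claim and the induction hypothesis, $g(\sigma,\sigma')\gamma_b(\sigma')$ is the same for all lower neighbors $\sigma'$. Take this value as $\gamma_b(\sigma)$.

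Now $\gamma_b(\tau v)^{-1}h_b(\tau,v)$ does not depend on $v$, so (\ref{link}) implies (\ref{gaugeeq}). Replacing $\varphi(\sigma)$ by $\varphi(\sigma)\gamma_{b_0}(\sigma)$, and $\gamma_b$ by $\gamma_{b_0}^{-1}\gamma_b$, we get $\gamma_{b_0}=1$.

Finally, let $A\subseteq V\setminus\tau$ and $B'\subseteq B$ have equal sizes, and let $b\in B'$. The set $U=\tau\cup A\cup(B\setminus B')\cup\{b\}$ has $r+d$ elements. Apply (\ref{gaugeeq}) to an element of $Z$ with support $\binom Ud$. We obtain a left linear combination of the rows of the $A\times B'$ submatrix whose only nonzero entry is in column $b$. Since $b\in B'$ was arbitrary, the submatrix is invertible.
\end{proof}

Let $b,b'\in B$ be distinct, and let $u,u',v,v'\in V\setminus\rho$ be distinct. Apply Lemma \ref{test} to the graph $K_{3,3}$ with parts $\{u,u',b\}$ and $\{v,v',b'\}$, and with $C=B\setminus\{b,b'\}$. The pairs $ub,u'b,vb',v'b'$ are not in $G^C$. So (\ref{gaugeeq}) gives
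\begin{equation}\label{square}
\begin{aligned}
c(s,v)\gamma_b(\rho sv)+c(s,v')\gamma_b(\rho sv')&=0\qquad(s=u,u'),\\
c(u,t)\gamma_{b'}(\rho ut)+c(u',t)\gamma_{b'}(\rho u't)&=0\qquad(t=v,v'),
\end{aligned}
\end{equation}
and the four values of $c$ that occur here are nonzero.

\begin{lemma}\label{commute}
For distinct $v,v'\in V$, the element
$$q_b(v,v'):=\gamma_b(\tau v)\gamma_b(\tau v')^{-1}$$
does not depend on $\tau\subset V\setminus\{v,v'\}$. All the elements $q_b(v,v')$ commute with one another.
\end{lemma}

\begin{proof}
We have $q_{b_0}=1$, so let $b\neq b_0$. Take $b'=b_0$ in (\ref{square}). The second line gives $c(u',t)=-c(u,t)$. By the first line, $\gamma_b(\rho sv)\gamma_b(\rho sv')^{-1}=-c(s,v)^{-1}c(s,v')$ is then the same for $s=u$ and $s=u'$. Changing $\tau$ one element at a time proves the first assertion. Put $q_b(v,v)=1$, and note that
\begin{equation}\label{cocycle}
q_b(u,v)q_b(v,w)=q_b(u,w).
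\end{equation}
Also $q_b(v,v')\neq1$ for $b\neq b_0$ and $v\neq v'$, by the last assertion of Lemma \ref{gauge} for the columns $b_0,b$. To prove that the values of $q_b$ and $q_{b'}$ commute, we may assume that $b,b'\neq b_0$. In the three cases below, different letters denote different vertices.

{\bf Case 1:} $b=b'$. The element $\gamma_b(\rho uv)\gamma_b(\rho u'v')^{-1}$ equals both $q_b(u,u')q_b(v,v')$ and $q_b(v,v')q_b(u,u')$. This deals with disjoint pairs. For overlapping pairs we have
$$q_b(u,w)\gamma_b(\rho vw)=\gamma_b(\rho uv)=q_b(v,w)\gamma_b(\rho uw)=q_b(v,w)q_b(u,v)\gamma_b(\rho vw).$$
Comparing this with (\ref{cocycle}), we see that $q_b(u,v)$ and $q_b(v,w)$ commute.

{\bf Case 2:} {\em $b\neq b'$, and the two pairs are disjoint.} By (\ref{square}), $c(s,v')=-c(s,v)q_b(v,v')$ and $c(u',t)=-c(u,t)q_{b'}(u,u')$. Computing $c(u',v')$ from $c(u,v)$ in two ways shows that $q_b(v,v')$ and $q_{b'}(u,u')$ commute.

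{\bf Case 3:} {\em $b\neq b'$, and the two pairs meet.} We first show that $\alpha=q_b(v',o)$ commutes with $\beta=q_{b'}(u',o)$. Choose two more vertices $u,v\in V$, and choose $\rho$ disjoint from all five. Use the same graph $K_{3,3}$ as before, but now with
$$C=(B\setminus\{b_0,b,b'\})\cup\{o\}.$$
For $s=u,u'$, neither $sb_0$ nor $sb$ is in $G^C$. Apply (\ref{gaugeeq}) to both, and multiply the second equation on the right by $\gamma_b(\rho so)^{-1}$. This gives
$$c(s,o)+c(s,v)+c(s,v')=0,\qquad c(s,o)+c(s,v)q_b(v,o)+c(s,v')q_b(v',o)=0.$$
Hence $c(s,v')=-c(s,v)\xi$, where $\xi=(q_b(v,o)-1)(\alpha-1)^{-1}$. In the same way, $c(u',t)=-c(u,t)\eta$ for $t=v,v'$, where $\eta=(q_{b'}(u,o)-1)(\beta-1)^{-1}$. As in Case 2, it follows that $\xi\eta=\eta\xi$.

Put $x=q_b(v,v')$ and $y=q_{b'}(u,u')$. By (\ref{cocycle}),
$$\xi=x+(x-1)(\alpha-1)^{-1},\qquad\eta=y+(y-1)(\beta-1)^{-1}.$$
By Cases 1 and 2, $x$ and $y$ are central in the division ring generated by $x,y,\alpha,\beta$. Since $x,y\neq1$, the relation $\xi\eta=\eta\xi$ implies $\alpha\beta=\beta\alpha$.

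It remains to treat equal pairs. We have $q_b(u,o)=q_b(u,w)q_b(w,o)$, and we have just shown that both factors commute with $q_{b'}(u,o)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{representation}]
By Lemma \ref{commute}, the elements $q_b(v,v')$ generate a field $\F\subseteq D$. Fix $o\in V$ and put $a_v=(q_b(v,o))_{b\in B}\in\F^r$ for $v\in V$. By (\ref{cocycle}),
$$\gamma_b(\tau v)=a_{v,b}\,\delta_b(\tau),$$
where $\delta_b(\tau)\neq0$ does not depend on $v$. So the last assertion of Lemma \ref{gauge} shows that any $r$ of the vectors $a_v$ are independent. Moreover, (\ref{gaugeeq}) shows that
$$Z\big(\tbinom Vd\big)\subseteq D\otimes_\F Z^a\big(\tbinom Vd\big).$$
The left side has dimension $\binom{|V|-r}d$ by Lemma \ref{matroid}(2). So does the right side, since the quotient of the exterior algebra on $V$ by $\theta_1,\ldots,\theta_r$ is an exterior algebra on $|V|-r$ generators. The two spaces therefore coincide. Hence $z_r(F)=\dim Z^a(F)$ for every $d$-family $F$ on $V$.

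Joining a family with $r+1$ new vertices changes neither side of this equation, by Lemmas \ref{linear}(1) and \ref{matroid}. So the equation also holds for families of smaller sets that leave enough vertices of $V$ unused. We may take $V=[n]$, with $d$ and $n$ as large as we like. Thus any finitely many of the conditions ``$z_r(F)=\dim Z^a(F)$'' and ``$a_{v_1},\ldots,a_{v_r}$ are independent'' can be met over some field. Each of them is a first-order condition on the coordinates of $a$. By the compactness theorem, all of them can be met over one field.
\end{proof}

\section{Compressions, genericity, and the main theorems}\label{generic}

In this section we determine the characteristic of the field in Theorem \ref{representation}, show that (A6) makes the configuration generic up to rescaling and change of basis, and prove Theorems \ref{main} and \ref{universal}. Throughout, $a$ is any $r$-configuration over a field $\F$ that satisfies the conclusion of Theorem \ref{representation}.

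Let $M$ be an integer matrix with $\ell$ columns. Form a cell complex with one vertex, a loop for each row and a $2$-cell for each column, so that its cellular boundary matrix is $M$. Triangulate it to obtain a simplicial complex $Y_M$, and choose a triangle $\sigma_i$ in the $i$-th $2$-cell. Let $C$ be a set of $r-1$ new vertices, and put $F_M=(Y_M*\overline C)_3$. By Lemma \ref{linear}(2), there are nonzero scalars $\lambda_i$ such that
\begin{equation}\label{kernel}
Z^a(F_M)\longrightarrow\ker_\F M,\qquad\varphi\mapsto(\lambda_i\varphi(\sigma_i))_{i=1}^\ell,
\end{equation}
is an isomorphism.

\begin{lemma}\label{characteristic}
The prime field $\field$ of $\F$ depends only on $\Delta$. It is the unique prime field over which $\Delta$ preserves Betti numbers.
\end{lemma}

\begin{proof}
Let $p$ be a prime and let $M$ be the $1\times1$ matrix $(p)$. By (\ref{kernel}), $\F$ has characteristic $p$ if and only if $z_r(F_M)=1$. By Lemma \ref{matroid}(4), $z_r(F_M)=z_{1,3}(Y_M)$, which depends on neither $r$ nor $a$.

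Lemma \ref{linear}(2) with $r=1$ now shows that $z_{1,d}(\Gamma)$ is the dimension of the space of $(d-1)$-cycles of $\Gamma$ over $\field$. It is also the dimension of the space of $(d-1)$-cycles of $\Delta(\Gamma)$. Indeed, since $\Delta(\Gamma)$ is shifted, the boundaries of the sets $S\cup\{1\}$ with $1\notin S\in\Delta(\Gamma)_d$ form a basis of that space. These dimensions and the $f$-vector determine the Betti numbers. Uniqueness holds because the Betti numbers of the complexes $Y_{(p)}$ distinguish the prime fields, while those of a shifted complex do not depend on the field.
\end{proof}

Let $L\subset\N$ be finite. The space $Z^a(L)$ consists of the linear dependencies among the vectors $a_v$, $v\in L$. A {\em system} on $L$ is an integer matrix $M$ with $\ell$ columns, together with subsets $N_1,\ldots,N_\ell\subseteq L$. A {\em solution} is a tuple $(\zeta_1,\ldots,\zeta_\ell)\in Z^a(L)^\ell$ such that $\sum_iM_{ji}\zeta_i=0$ for all $j$, and each $\zeta_i$ vanishes on $N_i$. We call $N_i$ the {\em vanishing set} of the unknown $\zeta_i$.

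\begin{lemma}\label{systems}
Assume {\rm(A6)}, and let $w,w'\in L$ be distinct. Modify a system by replacing $w$ with $w'$ in every vanishing set that contains $w$ but not $w'$. Then the dimension of the space of solutions does not decrease.
\end{lemma}

\begin{proof}
Build $F_M$ on vertices outside $L$, and put
$$H=(F_M*L)\setminus\{\sigma_i\cup\{v\}:1\leq i\leq\ell,\ v\in N_i\}.$$
By Lemma \ref{linear}(1) and (\ref{kernel}), $Z^a(H)$ is isomorphic to the space of solutions. The family that corresponds to the modified system is $C_{w'w}H$. Now apply (A6) to the complex generated by $H$.
\end{proof}

Write $L=A\sqcup B$, where $|B|=r$, and fix $o\in A$ and $b_0\in B$. Then
$$Z^a(L)=\Big\{\zeta\in\F^L\,:\,\zeta(b)=\sum_{v\in A}t_{vb}\,\zeta(v)\mbox{ for all }b\in B\Big\},$$
where $a_v=-\sum_bt_{vb}a_b$ and all $t_{vb}$ are nonzero. After rescaling the vectors, we may assume that $t_{ob}=t_{vb_0}=1$ for all $b$ and $v$. We call the remaining entries $t_{vb}$, with $v\neq o$ and $b\neq b_0$, the {\em normal coordinates} of $a$ on $L$.

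\begin{proposition}\label{independent}
If {\rm(A6)} holds, then the normal coordinates are algebraically independent over $\field$. Consequently $z_{r,d}=z^\field_{r,d}$ for all $r$ and $d$.
\end{proposition}

\begin{proof}
We encode a polynomial relation by a system, in the manner of von Staudt's constructions, and then use Lemma \ref{systems} to set one of its variables to zero.

For $v\in A$, let $e_v\in Z^a(L)$ be the element that equals $1$ at $v$ and vanishes on $A\setminus\{v\}$. Thus $e_v(b)=t_{vb}$. A {\em register} is an unknown with vanishing set $A\setminus\{o\}$. Its value is $se_o$ for a scalar $s$.

Let $v\neq o$ and $b\neq b_0$. A {\em $(v,b)$-gate} between registers $se_o$ and $s'e_o$ consists of three new unknowns $\eta,\zeta,\zeta'$ and the equations
$$\zeta=se_o-\eta,\qquad\zeta'=s'e_o-\eta.$$
The vanishing sets of $\eta$, $\zeta$ and $\zeta'$ are, in this order,
$$A\setminus\{v\},\qquad\{b_0\},\qquad\{b\}\cup(A\setminus\{o,v\}).$$
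The first two vanishing conditions say that $\eta=se_v$. Then $\zeta'$ vanishes on $A\setminus\{o,v\}$ automatically, and $\zeta'(b)=s'-t_{vb}s$. So the gate imposes exactly the relation $s'=t_{vb}s$, and its three unknowns are determined by $s$ and $s'$.

Fix one normal coordinate $t_{v^*b^*}$. Put $y=1/t_{v^*b^*}$, and let $\mathbf t$ be the list of the other normal coordinates. We read a $(v^*,b^*)$-gate as having input $s'$ and output $s=ys'$. We read every other gate as having input $s$ and output $s'=t_{vb}s$.

Now modify the vanishing sets as in Lemma \ref{systems}, with $w=b^*$ and $w'=v^*$. Only the vanishing set of $\zeta'$ in a $(v,b^*)$-gate contains $b^*$. If $v\neq v^*$, it contains $v^*$ as well. So only the $(v^*,b^*)$-gates change. In each of them the condition $\zeta'(b^*)=0$ becomes $\zeta'(v^*)=0$, that is, $s=0$. Thus the modification turns multiplication by $y$ into multiplication by $0$, and it leaves the other gates intact.

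Suppose that $y$ is algebraic over $\field(\mathbf t)$. Since $y\neq0$, its minimal polynomial has a nonzero constant term. Clearing denominators, we obtain a polynomial $P$ with integer coefficients such that
$$P(y,\mathbf t)=0\quad\mbox{and}\quad P(0,\mathbf t)\neq0.$$
Start with one register $s_0e_o$. For each monomial of $P$, attach to it a chain of gates and new registers that multiplies $s_0$ by that monomial. Finally, require that the combination of the last registers of these chains, with the coefficients of $P$, is zero. A solution of this system is determined by $s_0$, and the only condition is $P(y,\mathbf t)s_0=0$. So the space of solutions has dimension one. In the modified system the condition is $P(0,\mathbf t)s_0=0$, so the space of solutions is zero. This contradicts Lemma \ref{systems}.

Hence each normal coordinate is transcendental over the field generated by the others, which proves the first assertion. The normal coordinates of a generic configuration are algebraically independent as well. For a family $F$ on $L$, the number $\dim Z^a(F)$ is the nullity of a fixed matrix whose entries are integer polynomials in the normal coordinates. So it equals its generic value. Since $L$ was arbitrary, the second assertion follows from (\ref{genericmin}).
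\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Part (1) is Lemma \ref{characteristic}. The inequality in part (2) follows from Theorem \ref{representation} and (\ref{genericmin}). If (A6) holds, then equality holds by Proposition \ref{independent}. Conversely, if equality always holds, then (A6) follows from Proposition \ref{easy}.

For part (3), let $1\leq m\leq2^r$. Then
\begin{equation}\label{chain}
\begin{aligned}
\nu_{r,d,m}(\Delta_\field(\Gamma))=z^\field_{r,d}(\Gamma*\Lambda_m)&\leq z_{r,d}(\Gamma*\Lambda_m)\\
&\leq z_{r,d}(\Delta(\Gamma)*\Lambda_m)=\nu_{r,d,m}(\Delta(\Gamma)).
\end{aligned}
\end{equation}
The first equality is Lemma \ref{binary}(1). The two inequalities are part (2) and (J). The last equality follows from Theorem \ref{representation} and Lemma \ref{binary}(2).

Given a $d$-set $T$, choose $r$ so large that $[r]$ contains $T$ and the vertices of both shifted complexes, and put $m=\wt(T)+1$. A $d$-set $S\subseteq[r]$ satisfies $\wt(S)<m$ if and only if $S\geq_\lex T$. So (\ref{chain}) says that $\Delta_\field(\Gamma)\preceq\Delta(\Gamma)$. The last sentence of the theorem follows, since $\Delta_\field$ preserves Betti numbers over $\field$ \cite{BK} and has the other listed properties by Proposition \ref{easy}.
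\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The ``if'' part is Proposition \ref{easy}. Conversely, assume (A1)--(A7), and let $\field$ be the field given by Theorem \ref{universal}(1). In (\ref{chain}), the first inequality can be replaced by an equality because of Theorem \ref{universal}(2), and the second because of (A7). Hence, for every $T$, the complexes $\Delta(\Gamma)$ and $\Delta_\field(\Gamma)$ have the same number of faces $S\geq_\lex T$. They are therefore equal. The field is unique by Theorem \ref{universal}(1).
\end{proof}

\section{Remarks on the axioms}\label{remarks}

We end with two by-products of the proof and two questions. The first by-product comes from the case $r=1$. It characterizes homology with field coefficients in purely numerical terms.

\begin{proposition}
Let $\beta$ be an integer-valued isomorphism invariant of $d$-families, defined for all $d\geq1$. Assume that
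\begin{enumerate}
\item $\beta(\emptyset)=0$, and adding a member to a family raises $\beta$ by $0$ or $1$;
\item $\beta(F\cup G)+\beta(F\cap G)\geq\beta(F)+\beta(G)$ for any two $d$-families;
\item $\beta(F*G)=\beta(F)\beta(G)$;
\item $\beta(\binom{[n]}d)=\binom{n-1}d$.
\end{enumerate}
Then there is a prime field $\field$ such that, for every $d$-family $F$, the number $\beta(F)$ is the $(d-1)$-st reduced Betti number over $\field$ of the complex generated by $F$.
\end{proposition}

\begin{proof}
For $r=1$ the set $C$ in Lemma \ref{test} is empty. So the proof of Theorem \ref{representation} uses only parts (1)--(3) of Lemma \ref{matroid}, and these hold for $\beta$. Now apply Lemma \ref{linear}(2).
\end{proof}

The second by-product shows that the compression axiom cannot be omitted.

\begin{proposition}
There is a shifting operation that satisfies {\rm(A1)--(A5)} and {\rm(A7)} but not {\rm(A6)}.
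\end{proposition}

\begin{proof}
Use (\ref{definition}) with the Cauchy forms $f_i=\sum_vx_v/(s_i-t_v)$, where the $s_i$ and $t_v$ are independent variables over $\field$. As for any basis, the result is a complex, and (A1) and (A3) hold. It does not depend on $n$, since all minors of a Cauchy matrix are nonzero. Permuting the $t_v$ shows that it is an isomorphism invariant. To see that it is shifted, let $S$ be a nonface with $i\in S$ and $i+1\notin S$, and let $\pi$ be the transposition of $i$ and $i+1$. Then $T<_\lex S$ implies $\pi T<_\lex\pi S$. Exchanging $s_i$ and $s_{i+1}$ in a relation for $f_S$ therefore shows that $\pi S$ is a nonface.

The numbers $z_r$ are those of the configuration $a_v=(1/(s_i-t_v))_{i\leq r}$. So (A4) and (A5) hold as in Proposition \ref{easy}. The proofs of (A2) and (A7) also carry over, because the eliminations used there produce Cauchy matrices again, up to rescaling rows and columns. For (A2), with apex $v$, this is the identity
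$$\frac1{s_i-t_u}-\frac{s_1-t_v}{(s_i-t_v)(s_1-t_u)}=\frac{s_i-s_1}{s_i-t_v}\cdot\frac1{s_i-t_u}\cdot\frac{t_v-t_u}{s_1-t_u}.$$
For (A7), let $t'_1,\ldots,t'_r$ be the parameters of $y_1,\ldots,y_r$ in the proof of Lemma \ref{binary}. The coefficient vectors of the forms in $\Span\{\theta_1,\ldots,\theta_r\}$ are the evaluations of the functions $p(t)/\prod_{i\leq r}(s_i-t)$ with $\deg p<r$. By Lagrange interpolation, the coefficient matrix of $g_1,\ldots,g_r$ is a rescaling of $(1/(t'_i-t_v))$.

Finally, take $r=3$ and $|L|=12$. There are $16$ normal coordinates, and they lie in a field of transcendence degree $15$ over $\field$. By Proposition \ref{independent}, (A6) fails.
\end{proof}

We do not know the answers to the following questions.
\begin{enumerate}
\item Is (A7) independent of (A1)--(A6)? The first six axioms determine all the numbers $z_{r,d}$ once the field is known, and hence they determine the shifting of every graph. In higher dimensions, (A7) is what selects the lexicographic order beyond the least vertex.
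\item Is there a similar axiomatization of symmetric shifting? In characteristic zero that operation satisfies (A1)--(A3) \cite[Thm.~3.7]{BNT}, but it violates (A5) \cite{Nevo}. One would need another source for the tensor products of Section \ref{division}.
\end{enumerate}

\end{document}
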